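\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cG}{\mathcal{G}}

\title{Hitting all maximum independent sets in graphs\\ with no induced tree of radius two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$, let $\eta(G)$ be the least size of a vertex set that meets every maximum independent set of $G$. Hajebi, Li and Spirkl conjectured, in analogy with the Gy\'arf\'as--Sumner conjecture, that for every forest $T$, graphs $G$ with no induced copy of $T$ have $\eta(G)$ bounded by a function of their clique number. In this paper, we disprove this conjecture. For a fixed tree $T$ of radius two, we construct triangle-free $3$-colorable graphs $G$ with no induced copy of $T$ and with $\eta(G)=\Omega(|V(G)|^{1/5})$. We also show that the conjecture does hold whenever $T$ is obtained from a star by subdividing every edge once, which extends the theorem of Hajebi, Li and Spirkl on the five-vertex path.
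\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is \textit{$H$-free} if no induced subgraph of $G$ is isomorphic to $H$, and a class of graphs is \textit{hereditary} if it is closed under deleting vertices. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the clique number and the independence number of $G$. A hereditary class is \textit{$\chi$-bounded} if, within the class, $\chi$ is bounded by a function of $\omega$. Gy\'arf\'as \cite{Gyarfas1975} and Sumner \cite{Sumner1981} conjectured that excluding any one forest as an induced subgraph gives a $\chi$-bounded class. Kierstead and Penrice \cite{KP1994} proved this for all trees of radius two. See \cite{SS2020} for a survey, and \cite{BB2026, Nguyen2026} for recent progress.

A \textit{hitting set} of a graph $G$ is a set of vertices that meets every maximum independent set of $G$, and $\eta(G)$ denotes the least size of a hitting set. The closed neighborhood of any vertex is a hitting set, so graphs with large $\eta$ have large minimum degree. A problem of Bollob\'as, Erd\H{o}s and Tuza (see \cite{Alon2021}) asks whether $\eta(G)=o(|V(G)|)$ whenever $\alpha(G)$ is linear in $|V(G)|$. Alon \cite{Alon2021} gave $n$-vertex graphs with $\alpha>n/4$ and $\eta=\Omega(\sqrt n)$, and he asked how large $\eta$ can be for $3$-colorable graphs (see also \cite{HLS2024}).

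Following Hajebi, Li and Spirkl \cite{HLS2024}, we call a class of graphs \textit{$\eta$-bounded} if, within the class, $\eta$ is bounded by a function of $\omega$. There are close parallels between $\eta$ and $\chi$. A graph is perfect exactly when each of its induced subgraphs satisfies $\eta\le\omega$, and there are graphs whose girth and $\eta$ are both arbitrarily large \cite{HLS2024}. By the latter fact, the $H$-free graphs can be $\eta$-bounded only if $H$ is a forest. This led to the following analogue of the Gy\'arf\'as--Sumner conjecture.

\begin{conjecture}[Hajebi, Li and Spirkl \cite{HLS2024}]\label{conj:eta}
For every forest $T$, the class of $T$-free graphs is $\eta$-bounded.
\end{conjecture}

Conjecture \ref{conj:eta} is proved in \cite{HLS2024} for stars, for \textit{$t$-brooms} (stars $K_{1,t+1}$ with one edge subdivided once) and, with considerably more work, for the five-vertex path $P_5$. Ai, Liu, Xu and Zhou \cite{ALXZ2024} proved it for matchings, with a polynomial bound.

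In this paper, we study the conjecture for trees of radius two. For positive integers $s$ and $t$, let $T_{s,t}$ be the tree with a \textit{root} that has $s$ neighbors, called its \textit{children}, each of which has $t$ further neighbors, all of them leaves. See Figure \ref{fig:trees}. Note that $T_{2,1}=P_5$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle, fill=black, inner sep=1.3pt}]
\node[v] (r) at (0,0) {};
\foreach \i in {1,...,4}{
  \node[v] (c\i) at (0.7*\i-1.75,-0.9) {};
  \node[v] (l\i) at (0.7*\i-1.75,-1.8) {};
  \draw (r)--(c\i)--(l\i);}
\node[v] (q) at (6,0) {};
\foreach \i in {1,...,5}{
  \node[v] (d\i) at (2.4+1.2*\i,-0.9) {};
  \draw (q)--(d\i);
  \foreach \j in {1,2,3}{
    \node[v] (m\i\j) at (1.7+1.2*\i+0.35*\j,-1.8) {};
    \draw (d\i)--(m\i\j);}}
\end{tikzpicture}
\caption{The trees $T_{4,1}$ and $T_{5,3}$.}
\label{fig:trees}
\end{figure}

Our main result is that Conjecture \ref{conj:eta} is false.

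\begin{theorem}\label{thm:false}
For every positive integer $h$, there is a triangle-free, $3$-colorable, $T_{5,3}$-free graph $G$ with $|V(G)|\le 36h^5$ and $\eta(G)>h$.
\end{theorem}

Thus the conjecture fails for every forest that contains $T_{5,3}$ as an induced subgraph, although the $T_{5,3}$-free graphs are $\chi$-bounded by \cite{KP1994}. With regard to Alon's question, Theorem \ref{thm:false} shows that $\eta$ can be polynomially large in the order of a $3$-colorable graph.

The conjecture becomes true when each child of the root has only one leaf.

\begin{theorem}\label{thm:true}
For every positive integer $s$, the class of $T_{s,1}$-free graphs is $\eta$-bounded.
\end{theorem}

The case $s=2$ is the main theorem of \cite{HLS2024}. Since $T_{s,1}$ contains an induced matching with $s$ edges, Theorem \ref{thm:true} also gives $\eta$-boundedness for the graphs treated in \cite{ALXZ2024}, though not the polynomial bound obtained there. Our results do not decide Conjecture \ref{conj:eta} for paths with at least six vertices, or for the trees $T_{s,2}$ with $s\ge 2$.

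Both proofs loosely resemble the method by which Liu, Schroeder, Wang and Yu \cite{LSWY2023} colored $t$-broom-free graphs. They fix an induced complete multipartite subgraph and sort the remaining vertices by how they attach to it. The excluded tree allows little irregular attachment, what lies far away has bounded degree, and the rest is handled by induction on the clique number. For Theorem \ref{thm:false}, we take blocks that are nearly complete bipartite and join them by a graph of maximum degree two, which is enough to exclude a tree. The count of independent sets is modeled on Alon's example \cite{Alon2021}: the size of the best independent set depends only on the size of a set of indices, so that set can be moved at will. For Theorem \ref{thm:true}, we sort vertices by how they attach to the neighborhood of one vertex, and induct on the clique number. We also use VC-dimension, which was applied to $\eta$ in a different way in \cite{ALXZ2024}.

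Section \ref{sec:structure} contains the structural lemmas. We prove Theorem \ref{thm:false} in Section \ref{sec:false}, and Theorem \ref{thm:true} in Section \ref{sec:true}.

We end this section with notation. All graphs are finite, simple and have at least one vertex. Let $[n]=\{1,\ldots,n\}$, and let $mK_2$ be the disjoint union of $m$ edges. The Ramsey number $R(m,n)$ is the least integer such that every graph with at least that many vertices has an independent set of size $m$ or a clique of size $n$.

Let $G$ be a graph. For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$. For $v\in V(G)$, we write $N_G(v)$ for the set of neighbors of $v$ and $N_G[v]$ for $N_G(v)\cup\{v\}$, and we put $N_G[S]=\bigcup_{v\in S}N_G[v]$. The \textit{ball} $B^r_G(v)$ consists of the vertices at distance at most $r$ from $v$ in $G$. The subscript is dropped when the graph is $G$. Two disjoint vertex sets are \textit{complete} to each other if all edges between them are present.

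\section{Structure of $T_{s,t}$-free graphs}\label{sec:structure}

The first lemma gives a way to build $T_{s,t}$-free graphs. It is the only lemma needed for Theorem \ref{thm:false}, so the reader may go on to Section \ref{sec:false} right after it.

\begin{lemma}\label{lem:blocks}
Let $m,d$ be positive integers. Let $G$ be a graph whose vertex set is partitioned into sets $V_1,\ldots,V_n$ such that, for each $i\in[n]$, the graph $G[V_i]$ is $mK_2$-free and every vertex of $V_i$ has at most $d$ neighbors outside $V_i$. Then $G$ is $T_{m+d,d+1}$-free.
\end{lemma}
\begin{proof}
Suppose that $G$ contains an induced $T_{m+d,d+1}$, with its root in $V_i$. At least $m$ children of the root lie in $V_i$. Each of them has $d+1$ leaves, so it has a leaf in $V_i$. Choosing $m$ such children and one such leaf for each, we obtain an induced $mK_2$ in $G[V_i]$, a contradiction.
\end{proof}

In the rest of this section, fix integers $s\ge2$ and $k\ge1$. Let $\cG$ be the class of $T_{s,1}$-free graphs with clique number at most $k$, and let
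$$\rho:=R\big(R(s,k+1),k+1\big).$$
The next lemma says that a neighborhood is attached to the rest of the graph through few vertices. Its proof is a standard argument with private neighbors.

\begin{lemma}\label{lem:attach}
Let $G\in\cG$ and $y\in V(G)$. Let $P,Q\subseteq V(G)$, where one of these sets is contained in $N(y)$ and the other is disjoint from $N[y]$. Then there is $P'\subseteq P$ with $|P'|<\rho$ such that every vertex of $Q$ with a neighbor in $P$ has a neighbor in $P'$.
\end{lemma}
\begin{proof}
Choose $P'\subseteq P$ minimal such that every vertex of $Q$ with a neighbor in $P$ has a neighbor in $P'$. By minimality, for each $p\in P'$ there is $q_p\in Q$ whose only neighbor in $P'$ is $p$. In particular, the vertices $q_p$ are distinct.

Suppose $|P'|\ge\rho$. Since $\omega(G)\le k$, there is an independent set $P_1\subseteq P'$ of size $R(s,k+1)$, and then a subset $P_2\subseteq P_1$ of size $s$ such that $\{q_p:p\in P_2\}$ is independent. The edges $pq_p$ with $p\in P_2$ form an induced $sK_2$, and $y$ is adjacent to exactly one end of each. This gives an induced $T_{s,1}$ with root $y$, a contradiction.
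\end{proof}

It follows that every ball is covered by few closed neighborhoods.

\begin{lemma}\label{lem:balls}
Let $G\in\cG$, $z\in V(G)$ and $r\ge1$. Then there is $Y\subseteq B^{r-1}(z)$ with $|Y|\le\rho^{r-1}$ and $B^r(z)\subseteq N[Y]$.
\end{lemma}
\begin{proof}
For $r=1$, take $Y=\{z\}$. For $r=2$, apply Lemma \ref{lem:attach} with $y=z$, $P=N(z)$ and $Q=V(G)\setminus N[z]$, and take $Y=P'\cup\{z\}$. Now suppose that $Y$ works for some $r\ge2$. Then $B^{r+1}(z)\subseteq\bigcup_{y\in Y}B^2(y)$. By the case $r=2$, each $B^2(y)$ is covered by the closed neighborhoods of at most $\rho$ vertices of $N[y]\subseteq B^r(z)$. This proves the statement for $r+1$.
\end{proof}

We now consider an induced subgraph whose vertices all have few neighbors in a given subset $U$ of a neighborhood. Most of its vertices in $U$ turn out to lie deep inside that neighborhood.

\begin{lemma}\label{lem:deep}
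Let $G\in\cG$, $y\in V(G)$, $U\subseteq N(y)$, $r\ge1$ and $\lambda\ge0$. Let $H$ be an induced subgraph of $G-y$ such that $|N[v]\cap U|\le\lambda$ for all $v\in V(H)$. Then at most $\rho^{r}\lambda$ vertices $x\in U\cap V(H)$ satisfy $B^r_H(x)\not\subseteq N(y)$.
\end{lemma}
\begin{proof}
Let $P=V(H)\setminus N[y]$. By Lemma \ref{lem:attach}, there is $P'\subseteq P$ with $|P'|<\rho$ such that every vertex of $N(y)$ with a neighbor in $P$ has a neighbor in $P'$.

Let $x\in U\cap V(H)$ with $B^r_H(x)\not\subseteq N(y)$. Since $y\notin V(H)$, a shortest path in $H$ from $x$ to $P$ has length between $1$ and $r$, and its penultimate vertex lies in $N(y)$. That vertex has a neighbor in $P'$, so $x\in B^r_H(p)$ for some $p\in P'$. By Lemma \ref{lem:balls} applied to $H$, each ball $B^r_H(p)$ is covered by the closed neighborhoods of at most $\rho^{r-1}$ vertices of $H$. Hence it contains at most $\rho^{r-1}\lambda$ vertices of $U$, and the lemma follows.
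\end{proof}

We also need to know that balls typically grow slowly. This is the usual averaging argument for doubling metric spaces.

\begin{lemma}\label{lem:growth}
Let $H\in\cG$ and $r\ge1$. Let $U,W\subseteq V(H)$ with $B^r_H(x)\subseteq W$ for all $x\in U$. Then
$$\sum_{x\in U}\frac{|B^r_H(x)|}{|B^2_H(x)|}\le\rho^{r-1}|W|.$$
\end{lemma}
\begin{proof}
If $x\in N_H[u]$, then $N_H[u]\subseteq B^2_H(x)$. Hence $\sum_{x\in N_H[u]}1/|B^2_H(x)|\le1$ for every $u\in V(H)$. By Lemma \ref{lem:balls}, it follows that $\sum_{x\in B^r_H(v)}1/|B^2_H(x)|\le\rho^{r-1}$ for every $v\in V(H)$. Therefore
\[
\sum_{x\in U}\frac{|B^r_H(x)|}{|B^2_H(x)|}=\sum_{v\in W}\ \sum_{x\in U\cap B^r_H(v)}\frac{1}{|B^2_H(x)|}\le\rho^{r-1}|W|.\qedhere
\]
\end{proof}

The last lemma states that, up to a small error, vertices attach to a given set in a bounded number of ways. The \textit{VC-dimension} of a family of sets is the largest size of a set $S$ such that every subset of $S$ is the intersection of $S$ with a member of the family. The VC-dimension of a graph is that of its family of closed neighborhoods. We use two known results.
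\begin{itemize}
\item A hereditary class of unbounded VC-dimension contains all bipartite graphs, or all complements of bipartite graphs, or all split graphs (Bousquet, Lagoutte, Li, Parreau and Thomass\'e \cite{BLLPT2015}).
\item For all $d$ and $\gamma>0$ there is $M$ with the following property. Every family of subsets of a finite set $W$ with VC-dimension at most $d$ has a subfamily of size at most $M$ such that each member of the family differs from some member of the subfamily in at most $\gamma|W|$ elements (Haussler \cite{Haussler1995}).
\end{itemize}

\begin{lemma}\label{lem:types}
For every $\gamma>0$ there is an integer $M=M(s,k,\gamma)$ such that the following holds. For all $G\in\cG$ and $W\subseteq V(G)$, there is $D\subseteq V(G)$ with $|D|\le M$ such that for every $v\in V(G)$, some $v'\in D$ satisfies $|(N[v]\,\triangle\, N[v'])\cap W|\le\gamma|W|$.
\end{lemma}
\begin{proof}
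The class $\cG$ is hereditary. It omits the bipartite graph $T_{s,1}$, and it omits $K_{k+1}$, which is both a split graph and the complement of a bipartite graph. By the first result, $\cG$ has bounded VC-dimension. Now apply the second result to the family $\{N[v]\cap W:v\in V(G)\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}\label{sec:false}

Let $h$ be a positive integer and let $n:=2h^2+1$. Define
$$\Lambda:=\{(i,j,c):\ i,j\in[n],\ i\ne j,\ c\in[h+1]\}.$$
The graph $G$ has three vertices $a_e,b_e,x_e$ for each $e\in\Lambda$. If $e=(i,j,c)$, we call $c$ the \textit{label} of $a_e$ and of $b_e$. For $i\in[n]$, let
\begin{itemize}
\item $A_i:=\{a_e:\text{the first coordinate of $e$ is $i$}\}$,
\item $B_i:=\{b_e:\text{the first coordinate of $e$ is $i$}\}$,
\item $X_i:=\{x_e:\text{the second coordinate of $e$ is $i$}\}$.
\end{itemize}
The \textit{blocks} $V_i:=A_i\cup B_i\cup X_i$ partition $V(G)$. The edges of $G$ are the following, and there are no others.
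\begin{itemize}
\item[(1)] For each $i\in[n]$, $A_i$ is complete to $X_i$.
\item[(2)] For each $i\in[n]$, a vertex of $A_i$ is adjacent to a vertex of $B_i$ whenever their labels differ.
\item[(3)] For each $e\in\Lambda$, $x_e$ is adjacent to $a_e$ and to $b_e$.
\end{itemize}
Thus each block induces a bipartite graph with sides $A_i$ and $B_i\cup X_i$, in which the only missing edges between the sides join vertices with equal labels. The edges in (3) join different blocks, and they form disjoint paths $a_ex_eb_e$. Note that
$$|V(G)|=3|\Lambda|=6h^2(2h^2+1)(h+1)\le36h^5.$$

\begin{claim}\label{cl:free}
$G$ is $3$-colorable, triangle-free and $T_{5,3}$-free.
\end{claim}
\begin{proof}
The sets $\bigcup_iA_i$, $\bigcup_iB_i$ and $\bigcup_iX_i$ are independent, so $G$ is $3$-colorable, and a triangle would have one vertex in each of them. Suppose that a triangle contains $b_e$, where $e=(i,j,c)$. The only neighbor of $b_e$ in $\bigcup_\ell X_\ell$ is $x_e$, so the triangle contains $x_e$. Its third vertex is adjacent to $b_e$, so it lies in $A_i$ and its label is not $c$. But the neighbors of $x_e$ in $\bigcup_\ell A_\ell$ are $a_e$, which has label $c$, and the vertices of $A_j$, where $j\ne i$. This contradiction shows that $G$ is triangle-free.

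Next suppose that $u_1v_1,u_2v_2,u_3v_3$ form an induced $3K_2$ in $G[V_i]$, with $u_1,u_2,u_3\in A_i$. Since $v_1$ is adjacent to neither $u_2$ nor $u_3$, we have $v_1\in B_i$, and $v_1,u_2,u_3$ have the same label. In the same way, $v_2,u_1,u_3$ have the same label. Hence $u_1$ and $v_1$ have the same label, although they are adjacent, a contradiction. So $G[V_i]$ is $3K_2$-free. Every vertex has at most two neighbors outside its block. By Lemma \ref{lem:blocks} with $m=3$ and $d=2$, $G$ is $T_{5,3}$-free.
\end{proof}

We now bound the size of an independent set by counting its vertices on each of the paths $a_ex_eb_e$.

\begin{claim}\label{cl:upper}
$\alpha(G)\le|\Lambda|+h^2(h+1)$.
\end{claim}
\begin{proof}
Let $I$ be an independent set of $G$, and for $e\in\Lambda$ let $w_e:=|I\cap\{a_e,x_e,b_e\}|$. Then $w_e\le2$, with equality only if $a_e,b_e\in I$. Let $S$ be the set of all $i\in[n]$ that are the first coordinate of some $e$ with $w_e=2$. For each $i\in S$, choose such a triple $e$ and let $c_i$ be its third coordinate. Since $a_e\in I$, (1) gives $I\cap X_i=\emptyset$. Since $a_e,b_e\in I$, (2) shows that every vertex of $I\cap(A_i\cup B_i)$ has label $c_i$.

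Let $\sigma:=|S|$. The triples $e=(i,j,c)\in\Lambda$ are of three kinds.
\begin{itemize}
\item $i\in S$ and $c=c_i$. There are $\sigma(n-1)$ such triples, and they have $w_e\le2$.
\item $i,j\in S$ and $c\ne c_i$. There are $h\sigma(\sigma-1)$ such triples. They have $w_e=0$, because $a_e$ and $b_e$ have the wrong label and $x_e\in X_j$.
\item All remaining triples. They have $w_e\le1$, because either $i\notin S$ or $a_e,b_e\notin I$.
\end{itemize}
Using $n-1=2h^2$, we obtain
$$|I|\le|\Lambda|+\sigma(n-1)-h\sigma(\sigma-1)=|\Lambda|+h\sigma(2h+1-\sigma).$$
Over the integers, $\sigma(2h+1-\sigma)$ is largest at $\sigma=h$ and $\sigma=h+1$, where it equals $h(h+1)$. The claim follows.
\end{proof}

The next claim shows that this bound is attained for every choice of $h$ blocks and of a label in each.

\begin{claim}\label{cl:lower}
Let $S\subseteq[n]$ with $|S|=h$, and let $c_i\in[h+1]$ for each $i\in S$. Then $G$ has a maximum independent set $I$ such that, for each $i\in S$, the set $I\cap V_i$ consists only of vertices of $A_i\cup B_i$ with label $c_i$.
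\end{claim}
\begin{proof}
For each $e=(i,j,c)\in\Lambda$, we put into $I$
\begin{itemize}
\item both $a_e$ and $b_e$, if $i\in S$ and $c=c_i$;
\item the vertex $x_e$, if $i\in S$, $c\ne c_i$ and $j\notin S$;
\item no vertex, if $i\in S$, $c\ne c_i$ and $j\in S$;
\item the vertex $b_e$, if $i\notin S$.
\end{itemize}
No edge of type (3) has both ends in $I$. If $i\in S$, then $I\cap V_i$ consists of the vertices of $A_i\cup B_i$ with label $c_i$, and these are pairwise nonadjacent. If $i\notin S$, then $I\cap V_i\subseteq B_i\cup X_i$, which is an independent set. Hence $I$ is independent. Its size is
$$|\Lambda|+h(n-1)-h\cdot h(h-1)=|\Lambda|+h^2(h+1),$$
so $I$ is a maximum independent set by Claim \ref{cl:upper}.
\end{proof}

Finally, let $Y\subseteq V(G)$ with $|Y|\le h$. Since $Y$ meets at most $h$ blocks and $n\ge h$, we can choose $S\subseteq[n]$ with $|S|=h$ and $Y\subseteq\bigcup_{i\in S}V_i$. There are $h+1$ labels, so for each $i\in S$ we can choose $c_i\in[h+1]$ that is not the label of any vertex of $Y\cap(A_i\cup B_i)$. The maximum independent set given by Claim \ref{cl:lower} is disjoint from $Y$. Hence $\eta(G)>h$. Together with Claim \ref{cl:free}, this proves Theorem \ref{thm:false}.

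\section{Proof of Theorem \ref{thm:true}}\label{sec:true}
\setcounter{claim}{0}

Every $T_{1,1}$-free graph is $T_{2,1}$-free, so we may assume $s\ge2$. Fix $k\ge1$, and let $\cG$ and $\rho$ be as in Section \ref{sec:structure}. We must bound $\eta(G)$ for $G\in\cG$. Kierstead and Penrice \cite{KP1994} proved that, for every tree $T$ of radius two, the $T$-free graphs are $\chi$-bounded. Hence there is an integer $\chi_0$ such that $\chi(G)\le\chi_0$ for all $G\in\cG$.

For an integer $j\ge1$ and a real number $C\ge1$, call a vertex $z$ of a graph $G$ a \textit{$(j,C)$-center} if
$$\omega\big(G[B^{3j-2}(z)]\big)\le j\qquad\text{and}\qquad|B^{3j-2}(z)|\le C\,|N[z]|.$$
We will prove the following statement by induction on $j$.
\begin{itemize}
\item[$(*)$] For all $j\ge1$ and $C\ge1$, there is a number $f(j,C)$ such that every graph $G\in\cG$ with a $(j,C)$-center satisfies $\eta(G)\le f(j,C)$.
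\end{itemize}
This suffices. Indeed, by Lemma \ref{lem:balls}, a vertex of maximum degree in a graph $G\in\cG$ is a $(k,\rho^{3k-3})$-center, so $(*)$ gives $\eta(G)\le f(k,\rho^{3k-3})$.

A $(1,C)$-center is an isolated vertex, and it belongs to every maximum independent set. So we may take $f(1,C)=1$. Now let $j\ge2$, and assume $(*)$ for $j-1$ and all values of $C$. Given $C\ge1$, define
$$r:=3j-5,\qquad\varepsilon:=\frac{1}{C\chi_0\rho},\qquad\delta:=\frac{\varepsilon}{8\rho^{r+1}},\qquad C':=\frac{8\rho^{r}}{\varepsilon},$$
and let $M:=M(s,k,\delta^2/4)$ be given by Lemma \ref{lem:types}.

Let $G\in\cG$ have a $(j,C)$-center $z$. Put $W:=B^{r+3}(z)$ and $m:=|W|$. Since $r+3=3j-2$, we have $\omega(G[W])\le j$ and $m\le C|N[z]|$. As $W$ contains $N[z]$, it is a hitting set, so we may assume
$$m\ge3/\delta^2.$$
By Lemma \ref{lem:balls}, there is $Y\subseteq N[z]$ with $|Y|\le\rho$ and $B^2(z)\subseteq N[Y]$. By Lemma \ref{lem:types}, there is $D\subseteq V(G)$ with $|D|\le M$ such that for every $v\in V(G)$, some $v'\in D$ satisfies
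$$|(N[v]\,\triangle\,N[v'])\cap W|\le\delta^2m/4.$$
For $y\in Y$ and $F\subseteq D$, define
\begin{itemize}
\item $U(y,F):=N(y)\setminus N[F]$,
\item $L(y,F):=\{v\in V(G):\ |N[v]\cap U(y,F)|\le\delta m\}$.
\end{itemize}
Call the pair $(y,F)$ \textit{useful} if $|U(y,F)\cap L(y,F)|\ge\varepsilon m/2$. There are at most $\rho\,2^M$ useful pairs.

\begin{claim}\label{cl:cover}
Every maximum independent set of $G$ is contained in $L(y,F)$ for some useful pair $(y,F)$.
\end{claim}
\begin{proof}
Let $I$ be a maximum independent set of $G$. Since $\chi(G)\le\chi_0$, there is an independent set $A\subseteq N[z]$ with $|A|\ge|N[z]|/\chi_0\ge m/(C\chi_0)$. The set $(I\setminus N[A])\cup A$ is independent, so $|I\cap N[A]|\ge|A|$. As $N[A]\subseteq B^2(z)\subseteq N[Y]$, some $y\in Y$ satisfies
$$|I\cap N[y]|\ge\varepsilon m.$$

Start with $Z=\emptyset$. As long as some $v\in I$ has more than $\delta m/2$ vertices of $N(y)\setminus N[Z]$ in its closed neighborhood, add $v$ to $Z$. Since $|N(y)|\le m$, the process ends with $|Z|\le2/\delta$. Let $U_0:=N(y)\setminus N[Z]$. Then $|N[v]\cap U_0|\le\delta m/2$ for all $v\in I$. Moreover, $U_0$ contains $(I\cap N(y))\setminus Z$, because $I$ is independent and $Z\subseteq I$.

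Let $F:=\{v':v\in Z\}\subseteq D$ and $U:=U(y,F)$. Since $N(y)\subseteq W$, we have
$$|U\,\triangle\,U_0|\le|Z|\cdot\delta^2m/4\le\delta m/2.$$
It follows that $|N[v]\cap U|\le\delta m$ for all $v\in I$, that is, $I\subseteq L(y,F)$. Furthermore, $1+2/\delta\le3/\delta\le\delta m$ and $\delta\le\varepsilon/8$, so
$$|U\cap L(y,F)|\ge|U\cap I|\ge\varepsilon m-1-\frac2\delta-\frac{\delta m}{2}\ge\frac{\varepsilon m}{2}.$$
Thus $(y,F)$ is useful.
\end{proof}

Next we show that the induction hypothesis applies to each of these sets.

\begin{claim}\label{cl:center}
If $(y,F)$ is useful, then $G[L(y,F)]$ has a $(j-1,\rho C')$-center.
\end{claim}
\begin{proof}
Let $U:=U(y,F)$, $H:=G[L(y,F)]$ and $U_1:=U\cap V(H)$, so that $|U_1|\ge\varepsilon m/2$. We have $y\notin V(H)$, since $|N[y]\cap U|=|U|\ge\varepsilon m/2>\delta m$. Also $U_1\subseteq N(y)\subseteq B^2(z)$, so $B^{r+1}_H(x)\subseteq W$ for all $x\in U_1$.

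By Lemma \ref{lem:deep} with $\lambda=\delta m$, at most $\rho^{r+1}\delta m=\varepsilon m/8$ vertices $x\in U_1$ satisfy $B^{r+1}_H(x)\not\subseteq N(y)$. By Lemma \ref{lem:growth}, applied to $U_1$ and $W\cap V(H)$, at most $\rho^{r}m/C'=\varepsilon m/8$ vertices $x\in U_1$ satisfy $|B^{r+1}_H(x)|>C'|B^2_H(x)|$. Hence there is $x\in U_1$ with
$$B^{r+1}_H(x)\subseteq N(y)\cap W\qquad\text{and}\qquad|B^{r+1}_H(x)|\le C'|B^2_H(x)|.$$
By Lemma \ref{lem:balls} applied to $H$, some $z'\in N_H[x]$ satisfies $|B^2_H(x)|\le\rho\,|N_H[z']|$. Since $B^r_H(z')\subseteq B^{r+1}_H(x)$, we obtain
$$|B^r_H(z')|\le\rho C'\,|N_H[z']|.$$
Moreover, $B^r_H(z')\subseteq N(y)\cap W$ and $y\in W$. So any clique in $B^r_H(z')$, together with $y$, is a clique of $G[W]$, and hence $B^r_H(z')$ contains no clique of size $j$. As $r=3(j-1)-2$, the vertex $z'$ is a $(j-1,\rho C')$-center of $H$.
\end{proof}

By Claim \ref{cl:center} and the induction hypothesis, for each useful pair $(y,F)$ the graph $G[L(y,F)]$ has a hitting set of size at most $f(j-1,\rho C')$. Let $X$ be the union of these sets, and let $I$ be a maximum independent set of $G$. By Claim \ref{cl:cover}, $I\subseteq L(y,F)$ for some useful pair $(y,F)$. Then $I$ is also a maximum independent set of $G[L(y,F)]$, so it meets $X$. Therefore $(*)$ holds with
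$$f(j,C):=\max\big\{3/\delta^2,\ \rho\,2^M f(j-1,\rho C')\big\}.$$
This completes the induction and proves Theorem \ref{thm:true}.

\end{document}
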